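\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\TL}{\mathrm{TL}}

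\title[Petrescu's Hadamard subfactor of index seven]{A short computation of the standard invariant of \\ Petrescu's Hadamard subfactor of index 7}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Bisch and Nicoara recently showed that the hyperfinite subfactor of index 7
built from Petrescu's sixth-root Hadamard matrix has Temperley--Lieb standard
invariant. We give a short algebraic proof. We keep their observation that
the matrix reduces to $J-2I$ in characteristic three, and we replace the
remaining steps by one identity in the algebra generated by seven elements of
square zero whose sum is zero. In characteristic three this identity makes
every solution of the flatness equations central, and a comparison of leading
words shows that the center is trivial. The argument uses no rotation, trace
estimate, annular decomposition or classification of graphs. It also recovers
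their results on Petrescu's one-parameter family.
\end{abstract}
\maketitle

\section{Introduction}
A matrix $H\in M_q(\C)$ is called Hadamard if $|H_{ab}|=1$ for all $a,b$ and
$HH^*=qI_q$. Permuting its rows or columns, or rescaling them by phases,
produces an {\it equivalent} matrix. Put $U=q^{-1/2}H$ and let $D$ denote
the diagonal matrices. As Popa observed \cite{P83}, the inclusions
\[
\begin{matrix}
D&\subset&M_q(\C)\\
\cup&&\cup\\
\C&\subset&UDU^*
\end{matrix}
\]
form a commuting square, known as a {\it spin model}. Repeated basic
constructions in the vertical direction lead to an irreducible hyperfinite
subfactor $N\subset M$ of index $q$, which depends only on the equivalence
class of $H$ \cite{JS97,N10}. Let $N\subset M=M_0\subset M_1\subset\cdots$
be its Jones tower, with Jones projections $e_k\in M_k$, and put
\[
P_0=\C,\qquad P_n=N'\cap M_{n-1}\quad(n\geq1).
\]
These algebras and the algebras $M'\cap M_n$ make up the {\it standard
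invariant}. For $q>4$ the unital subalgebra of $P_n$ generated by
$e_1,\ldots,e_{n-1}$ is the Temperley--Lieb algebra $\TL_n(\sqrt q)$, whose
dimension is $\Cat_n=\frac1{n+1}\binom{2n}n$ \cite{J83,GHJ89}. The problem
is to decide whether $P_n$ contains anything else.

Petrescu \cite{Pet97} found a one-parameter family of Hadamard matrices of
order seven. Computations in low degrees led to the conjecture that the
associated subfactors have only the Temperley--Lieb relative commutants
\cite{N10}. Bisch and Nicoara proved this for the sixth-root member of the
family, and for most other members. The following is their main result
\cite[Theorem~1.1]{BN26a}.

\begin{theorem}\label{thm:main}
For the subfactor $N\subset M$ of Petrescu's sixth-root matrix
\cite[Eq.~(96)]{TZ06}, one has $P_n=\TL_n(\sqrt7)$ for every $n\geq0$. Both
principal graphs are $A_\infty$, and
\[
\dim(N'\cap M_k)=\Cat_{k+1},\qquad \dim(M'\cap M_k)=\Cat_k\qquad(k\geq0).
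\]
\end{theorem}

The proof in \cite{BN26a} starts from the fact that an equivalent matrix
reduces to $J_7-2I_7$ in characteristic three, where $J_q$ is the matrix of
ones. This restricts the order of rotation on the lowest-weight spaces of
the planar algebra. A bound on the trace of rotation and Jones's annular
decomposition \cite{J01} then bound the annular multiplicities along a
subsequence. A spectral argument gives graph norm at most two, and the
classification of such graphs, with a calculation of $P_2$, finishes the
proof. The companion paper \cite{BN26b} on real matrices follows a similar
plan.

Our proof begins with the same reduction and needs none of the later steps.
We regard an element of $P_n$ as a noncommutative polynomial $f$ of degree
$n$, and we pass to the quotient
\[
\cA=\langle x_1,\ldots,x_7\rangle\big/(x_1^2,\ \ldots,\ x_7^2,\ x_1+\cdots+x_7).
\]
The Hadamard matrix defines a homomorphism $\Phi:\cA\to M_7(\cA)$, and
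membership in $P_n$ implies $\Phi(f)=fI$. In characteristic three the row
vector $\bx=(x_1,\ldots,x_7)$ satisfies
\begin{equation}\label{eq:intro}
\bx\,\Phi(f)=f\,\bx\qquad\text{for every }f\in\cA.
\end{equation}
Hence the solutions of $\Phi(f)=fI$ are central, and leading words show that
$\cA$ has no nonzero central element of positive degree. The absence of
solutions passes to characteristic zero. Thus $P_n$ lies in the ideal of
relations, and a short induction gives $\dim P_n\leq\Cat_n$.

Several ingredients are known. The description of $P_n$ in
Section~\ref{sec:coordinates} is a form of Jones's flatness condition
\cite[Section~2.11]{J21}, written with the projections of Banica and Nicoara
\cite{BaN07}; see also \cite{Ba00,BB10}. The algebra $\cA$ is the corner at
the central vertex of the preprojective algebra of a star. This presentation
and the connection with tensor categories appear in \cite{MOV06}. For the
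freeness, bases and centers of preprojective algebras see
\cite{EE07,CBEG07,Sch16}. We claim no novelty for these facts, but we prove
the cases we need. As far as we know, the identity \eqref{eq:intro} and the
use of $\cA$ to bound relative commutants are new. Apart from basic
properties of the Jones tower, we quote only Ocneanu compactness and
Bergman's diamond lemma.

The argument works for every Hadamard matrix of order $q>4$ that reduces to
$J_q-2I_q$ (Theorem~\ref{thm:criterion}). This includes
\cite[Theorem~8.1(4)]{BN26a}. In Section~\ref{sec:family} we deduce the
results of \cite[Theorems~6.1 and~7.1]{BN26a} on Petrescu's family. We do not
treat the other classes of matrices in \cite[Section~8]{BN26a}.

\medskip
\noindent\textbf{AI Statement.}
This paper was written by Claude, an AI system. No step of the proof relies
on a computer calculation.

\section{Petrescu's matrix and its reduction}\label{sec:matrix}
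For a Hadamard matrix $H$ of order $q>4$, let $R\subset\C$ be the ring
generated by $1/q$, the entries of $H$ and their conjugates. We consider the
following condition:
\begin{equation}\label{eq:reduction}
\theta(H)=J_q-2I_q\quad\text{for some unital homomorphism $\theta$ from $R$
to a field $K$.}
\end{equation}
Suppose it holds. Since $\overline{H_{ab}}=H_{ab}^{-1}$, we have
$\theta(\overline{H_{ab}})=\theta(H_{ab})=1-2\delta_{ab}$. Applying $\theta$
to an off-diagonal entry of $HH^*=qI_q$ gives $q=4$ in $K$. As $q$ is
invertible, the characteristic of $K$ is an odd prime dividing $q-4$. In
particular $q\geq7$.

Building the subfactor in the horizontal direction amounts to replacing $H$
by $H^*$. This preserves \eqref{eq:reduction}, so the choice of direction
will not matter.

With $w=e^{\pi i/3}$ and $z$ in the unit circle $\T$, Petrescu's family is
\[
H(z)=\begin{pmatrix}
1&1&1&1&1&1&1\\
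1&zw&zw^4&w^5&-1&-1&w\\
1&zw^4&zw&-1&w^5&-1&w\\
1&w^5&-1&\bar zw&\bar zw^4&w&-1\\
1&-1&w^5&\bar zw^4&\bar zw&w&-1\\
1&-1&-1&w&w&w^4&w^5\\
1&w&w&-1&-1&w^5&w^4
\end{pmatrix}.
\]
The matrix of Theorem~\ref{thm:main} is $H(1)$. The next lemma is the
observation of Bisch and Nicoara \cite[Sections~2 and~7]{BN26a}.

\begin{lemma}\label{lem:matrix}
Suppose that a unital homomorphism $\theta$ from $\Z[\frac17,w,z,\bar z]$ to
a field of characteristic three sends $z$ to $\varepsilon=\pm1$. Then $H(z)$
is equivalent to a matrix satisfying \eqref{eq:reduction}. Such a
homomorphism exists for $z=1$.
\end{lemma}
\begin{proof}
The minimal polynomial $t^2-t+1$ of $w$ is $(t+1)^2$ modulo three. Hence
$\theta(w)=-1$, and for $z=1$ the assignment $w\mapsto-1$ defines a
homomorphism to $\F_3$. Multiply the first column and the last six rows of
$H(z)$ by $-1$. The image under $\theta$ is
\[
\begin{pmatrix}
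-1&1&1&1&1&1&1\\
1&\varepsilon&-\varepsilon&1&1&1&1\\
1&-\varepsilon&\varepsilon&1&1&1&1\\
1&1&1&\varepsilon&-\varepsilon&1&1\\
1&1&1&-\varepsilon&\varepsilon&1&1\\
1&1&1&1&1&-1&1\\
1&1&1&1&1&1&-1
\end{pmatrix}.
\]
For $\varepsilon=-1$ this is $J_7-2I_7$. For $\varepsilon=1$, exchange rows
two and three, and rows four and five.
\end{proof}

\section{Word coordinates for the relative commutants}\label{sec:coordinates}
In this section $H$ is any Hadamard matrix, indexed by $X=\{1,\ldots,q\}$.
Let $Q_{ab}\in M_q(\C)$ be the orthogonal projection onto the vector
$(\overline{H_{ca}}H_{cb})_{c\in X}$. Its entries are
\begin{equation}\label{eq:Q}
Q_{ab}(c,d)=q^{-1}\,\overline{H_{ca}}H_{cb}H_{da}\overline{H_{db}}.
\end{equation}
When $a$ or $b$ is fixed, these vectors form an orthogonal basis. Therefore
\begin{equation}\label{eq:magic}
\sum_aQ_{ab}=\sum_bQ_{ab}=I,\qquad
Q_{ab}Q_{ab'}=\delta_{bb'}Q_{ab},\qquad
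Q_{ab}Q_{a'b}=\delta_{aa'}Q_{ab}.
\end{equation}

\subsection{The flatness equations}
Put $\cH_n=\ell^2(X^n)$. Call $f\in\cH_n$ {\it flat} if
\begin{equation}\label{eq:flat}
\sum_{\bb\in X^n}f(\bb)\,Q_{a_1b_1}\cdots Q_{a_nb_n}=f(\ba)\,I
\qquad(\ba\in X^n).
\end{equation}
Let $\cF_n$ be the space of flat vectors, with $\cF_0=\cH_0=\C$.

\begin{proposition}\label{prop:flat}
For every $n$ one has $\dim P_n=\dim\cF_n$.
\end{proposition}
\begin{proof}
Let $n\geq1$. We recall the standard setting from \cite[Section~2]{N10}. The
rows of the commuting square extend to Jones towers
\[
C_0=D\subset C_1=M_q(\C)\subset C_2\subset\cdots,\qquad
B_0=\C\subset B_1=UDU^*\subset B_2\subset\cdots,
\]
with $B_k\subset C_k$ and common Jones projections $g_k\in B_{k+1}$,
$k\geq1$. Thus $g_k$ commutes with $C_{k-1}$, and
$B_{k+1}=B_kg_kB_k$, $C_{k+1}=C_kg_kC_k$, where products of spaces denote
linear spans. The algebras $C_2,C_3,\ldots$ are
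$M_q(\C)\otimes D$, $M_q(\C)\otimes M_q(\C),\ldots$, so $\dim C_n=q^{n+1}$.
Ocneanu's compactness theorem \cite[Section~5.7]{JS97} states that
$P_n\cong D'\cap B_n$.

Let $E_c$ be the minimal projections of $D$, and put $p_a=UE_aU^*$. Then
\begin{equation}\label{eq:exchange}
E_c\,p_b=\sum_{a,d}Q_{ab}(c,d)\,p_aE_d.
\end{equation}
Indeed, the $(c',d)$ entry of the right side is
$q^{-2}H_{cb}\overline{H_{db}}\sum_a\overline{H_{ca}}H_{c'a}
=\delta_{cc'}\,q^{-1}H_{cb}\overline{H_{db}}$, which agrees with the left side.
The only nonzero column of $p_aE_d$ is the $d$th, and it is a multiple of the
$a$th column of $H$. Hence $C_1=B_1D$.

Put $v_k=g_kg_{k-1}\cdots g_1$. Since $g_k$ commutes with $C_{k-1}$,
induction gives $B_{k+1}=B_kv_kB_1$ and $C_{k+1}=C_kv_kC_1$. So $B_n$ is
spanned by the elements
\[
m(\ba)=p_{a_1}v_1p_{a_2}v_2\cdots v_{n-1}p_{a_n}\qquad(\ba\in X^n).
\]
The $v_k$ commute with $D$ and $C_1=B_1D$, so the $q^{n+1}$ elements
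$m(\ba)E_d$ span $C_n$. They are therefore a basis. Applying
\eqref{eq:exchange} $n$ times gives
\[
E_c\,m(\bb)=\sum_{\ba,d}(Q_{a_1b_1}\cdots Q_{a_nb_n})(c,d)\;m(\ba)E_d.
\]
Comparing coefficients, we see that $\sum_\bb f(\bb)m(\bb)$ commutes with
every $E_c$ if and only if \eqref{eq:flat} holds.
\end{proof}

\subsection{Cups and caps}
Identify $f\in\cH_n$ with the polynomial
$\sum_\ba f(\ba)x_{a_1}\cdots x_{a_n}$ in noncommuting variables, so that
the words are orthonormal. The {\it cups} are the following linear maps
$\cH_{n-1}\to\cH_n$. For $1\leq j\leq n$, the map $\iota_j$ inserts
$\sum_ax_a$ into a word as its $j$th factor. For $1\leq j<n$, the map
$\Delta_j$ doubles the $j$th letter. Their adjoints are the {\it caps}:
$\iota_j^*$ sums $f$ over $a_j$, and $\Delta_j^*$ restricts $f$ to
$a_j=a_{j+1}$.

\begin{lemma}\label{lem:caps}
Every cap maps $\cF_n$ into $\cF_{n-1}$.
\end{lemma}
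\begin{proof}
Sum \eqref{eq:flat} over $a_j$ and use $\sum_aQ_{ab}=I$. The result is the
flatness equation for $\iota_j^*f$. Put $a_j=a_{j+1}$ in \eqref{eq:flat} and
use $Q_{ab}Q_{ab'}=\delta_{bb'}Q_{ab}$. The result is the flatness equation
for $\Delta_j^*f$.
\end{proof}

\section{The quotient by the cups}\label{sec:quotient}
Let $q\geq7$. For a commutative ring $\Lambda$ define the graded algebra
\[
\cA(\Lambda)=\Lambda\langle x_1,\ldots,x_q\rangle\big/
(x_1^2,\ \ldots,\ x_q^2,\ x_1+\cdots+x_q),
\]
with homogeneous parts $\cA_n(\Lambda)$. The kernel of the quotient map
$\cH_n\to\cA_n(\C)$ is the sum of the ranges of the cups.

\subsection{Normal words and the center}
We use the quadratic case of the diamond lemma \cite[Theorem~1.2]{Be78}.
Order the words in a finite ordered alphabet by length and then
lexicographically. Consider relations $W_i-f_i$ over $\Lambda$, where the
$W_i$ are distinct words of length two and $f_i$ is a combination of words
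smaller than $W_i$. An {\it overlap} is a three-letter word
$\alpha\beta\gamma$ with $\alpha\beta=W_i$ and $\beta\gamma=W_j$. Suppose
that, for each overlap, $f_i\gamma-\alpha f_j$ is a combination of products
$V(W_l-f_l)V'$ with words $V,V'$ such that $VW_lV'<\alpha\beta\gamma$. Then
the {\it normal} words, those containing no $W_i$, are a $\Lambda$-basis of
the quotient. Every other word equals a combination of smaller normal words
in the quotient.

To apply this, put
\[
u=x_1+x_{q-1},\qquad s=x_3+\cdots+x_{q-2},\qquad t_1=u,\qquad t_2=-u-s.
\]
The linear relation gives $x_{q-1}=t_1-x_1$ and $x_q=t_2-x_2$. Thus
$\cA(\Lambda)$ is generated by the letters
\[
x_1>x_2>u>x_3>\cdots>x_{q-2},
\]
and its defining relations are $x_1^2,\ldots,x_{q-2}^2$ together with
\[
r_i=(x_i-t_i)^2-x_i^2=t_i^2-x_it_i-t_ix_i\qquad(i=1,2).
\]
The largest word in $r_i$ is $x_iu$, and its coefficient is $\pm1$.

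\begin{lemma}\label{lem:basis}
The words in these letters that contain none of
$x_1^2,\ldots,x_{q-2}^2,\ x_1u,\ x_2u$ form a basis of $\cA(\Lambda)$.
\end{lemma}
\begin{proof}
The overlaps are the cubes $x_a^3$, for which there is nothing to check, and
the words $x_i^2u$ for $i=1,2$. Fix $i$ and write $x,t,r$ for $x_i,t_i,r_i$.
The element to be examined is $xr+x^2t$ if $i=1$, and $xr+x^2t+x^2s$ if
$i=2$, up to sign. In the free algebra,
\[
xr+x^2t=xt^2-xtx=rx+tr-rt+tx^2.
\]
The right side and $x^2s$ are combinations of $rx$, $\ell r$, $r\ell$,
$\ell x^2$ and $x^2x_a$, with letters $\ell\leq u$ and $x_a<u$. The leading
words of these products are $xux$, $\ell xu$, $xu\ell$, $\ell xx$ and
$xxx_a$. All are smaller than $xxu$.
\end{proof}

\begin{lemma}\label{lem:center}
For $n\geq1$, no nonzero element of $\cA_n(\Lambda)$ is central.
\end{lemma}
\begin{proof}
Let $W$ be the largest normal word occurring in $f\ne0$. Since $q\geq7$, the
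alphabet contains $x_3,x_4,x_5$. One of them, say $x_a$, is neither the first
nor the last letter of $W$. Then $x_aW$ and $Wx_a$ are normal, so they are
the largest normal words in $x_af$ and $fx_a$. They begin with different
letters. Hence $x_af\ne fx_a$.
\end{proof}

\subsection{Flat vectors in the quotient}
Let $H$ be a Hadamard matrix of order $q$, with ring $R$ as in
Section~\ref{sec:matrix}. The formula
\[
\Phi(x_b)=\sum_ax_aQ_{ab}
\]
defines a unital $R$-algebra homomorphism $\Phi:\cA(R)\to M_q(\cA(R))$,
because \eqref{eq:magic} gives
\[
\Phi(x_b)^2=\sum_ax_a^2Q_{ab}=0,\qquad \sum_b\Phi(x_b)=\sum_ax_aI=0.
\]
We also write $\Phi$ for its extensions of scalars. Put
\[
L_n:\cA_n\to M_q(\cA_n),\qquad L_n(f)=\Phi(f)-fI.
\]
Multiplying \eqref{eq:flat} by $x_{a_1}\cdots x_{a_n}$ and summing over $\ba$
shows that
\begin{equation}\label{eq:kernel}
\text{the image of $\cF_n$ in $\cA_n(\C)$ is contained in $\ker L_n$.}
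\end{equation}

\begin{proposition}\label{prop:injective}
If $H$ satisfies \eqref{eq:reduction}, then $L_n$ is injective on $\cA_n(\C)$
for every $n\geq1$.
\end{proposition}
\begin{proof}
We first work over $K$, where $q=4$. Write $h_{ab}=1-2\delta_{ab}$. By
\eqref{eq:Q} and $\sum_ax_a=0$,
\[
\Phi(x_b)_{cd}=\tfrac14h_{cb}h_{db}\sum_ah_{ca}h_{da}x_a
=-\tfrac12h_{cb}h_{db}\,(x_c+x_d-2\delta_{cd}x_c).
\]
Multiply on the left by $x_c$ and sum over $c$. Since the generators have
square zero and $\sum_ch_{cb}x_c=-2x_b$, we obtain
\[
\sum_cx_c\Phi(x_b)_{cd}=-\tfrac12h_{db}\sum_ch_{cb}x_cx_d
=h_{db}\,x_bx_d=x_bx_d.
\]
For the row vector $\bx=(x_1,\ldots,x_q)$, this says $\bx\,\Phi(x_b)=x_b\bx$.
As $\Phi$ is multiplicative,
\[
\bx\,\Phi(f)=f\,\bx\qquad(f\in\cA(K)).
\]
If $\Phi(f)=fI$, it follows that $x_df=fx_d$ for all $d$. By
Lemma~\ref{lem:center}, $L_n$ is injective over $K$.

In the bases given by Lemma~\ref{lem:basis}, the map $L_n$ over $\C$ is a
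matrix with entries in $R$, and the map over $K$ is the image of this matrix
under $\theta$. So some minor of size $\dim\cA_n(\C)$ has nonzero image in
$K$. This minor is a nonzero complex number.
\end{proof}

\begin{remark}
Passing to the quotient, rather than to the common kernel of the caps, is
what allows us to prove outright vanishing. For $q=7$, the Temperley--Lieb
vector $\sum_{a\ne b}x_ax_b$ is flat and nonzero, and modulo three it is
killed by every cap. Its image in $\cA$ is zero.
\end{remark}

\section{The standard invariant}\label{sec:invariant}
\begin{lemma}\label{lem:count}
Let $H$ be a Hadamard matrix of order $q\geq7$. If $L_1,\ldots,L_n$ are
injective over $\C$, then $P_n=\TL_n(\sqrt q)$.
\end{lemma}
\begin{proof}
To a noncrossing partition of $\{1,\ldots,k\}$ associate the sum of all words
$x_{a_1}\cdots x_{a_k}$ whose indices are constant on its blocks. Let
$\cT_k\subset\cH_k$ be the span of these vectors, with $\cT_0=\C$. There are
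$\Cat_k$ such partitions, so $\dim\cT_k\leq\Cat_k$. A cup inserts a singleton
or doubles a point, so it maps $\cT_{k-1}$ into $\cT_k$.

We show by induction that $\cF_k\cap\cT_k^\perp=0$ for $k\leq n$. This is
clear for $k=0$. Let $k\geq1$ and $f\in\cF_k\cap\cT_k^\perp$. By
Lemma~\ref{lem:caps}, every cap sends $f$ into
$\cF_{k-1}\cap\cT_{k-1}^\perp=0$. Thus $f$ is orthogonal to the ranges of the
cups. By \eqref{eq:kernel} and the injectivity of $L_k$, the image of $f$ in
$\cA_k(\C)$ is zero, so $f$ lies in the sum of these ranges. Hence $f=0$.

Proposition~\ref{prop:flat} now gives
$\dim P_n=\dim\cF_n\leq\dim\cT_n\leq\Cat_n$. The subalgebra $\TL_n(\sqrt q)$
of $P_n$ already has this dimension.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $H$ be a Hadamard matrix of order $q>4$ satisfying \eqref{eq:reduction}.
Then $N'\cap M_{n-1}$ and $M'\cap M_n$ are Temperley--Lieb algebras of
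dimension $\Cat_n$ for all $n\geq1$, and both principal graphs are
$A_\infty$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:injective} and Lemma~\ref{lem:count} give
$P_n=\TL_n(\sqrt q)$. For any irreducible subfactor of finite index,
$M'\cap M_n$ and $N'\cap M_{n-1}$ have the same dimension, being the two
$n$-box spaces of its planar algebra \cite[Theorem~4.2.1]{J21}. Hence
$M'\cap M_n$ equals its Temperley--Lieb subalgebra, generated by
$1,e_2,\ldots,e_n$. At index greater than four, the tower of Temperley--Lieb
algebras has principal graph $A_\infty$ \cite{J83,GHJ89}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:matrix}, a matrix equivalent to $H(1)$ satisfies
\eqref{eq:reduction}. Apply Theorem~\ref{thm:criterion}.
\end{proof}

\section{Other parameters in Petrescu's family}\label{sec:family}
The following statements are due to Bisch and Nicoara
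\cite[Theorems~6.1 and~7.1]{BN26a}. The use of minors for the last one is
also theirs.

\begin{corollary}\label{cor:family}
The subfactor of $H(z)$ has standard invariant $\TL(\sqrt7)$ if $z$ is
transcendental, or if $z$ is algebraic and is a local unit with residue
$\pm1$ at some prime of $\Q(w,z)$ above three. For fixed $n$, the equality
$P_n=\TL_n(\sqrt7)$ can fail only at finitely many $z\in\T$, all algebraic.
\end{corollary}
\begin{proof}
If $z$ is transcendental, $\Z[\frac17,w,z,\bar z]$ is a Laurent polynomial
ring over $\Z[\frac17,w]$, and we define $\theta$ by $w\mapsto-1$,
$z\mapsto1$ in $\F_3$. In the algebraic case we take for $\theta$ the residue
map. Lemma~\ref{lem:matrix} and Theorem~\ref{thm:criterion} then apply.

For the last assertion, perform the row and column operations of
Lemma~\ref{lem:matrix} for $\varepsilon=1$ on the whole family. The entries
of $L_k$ are Laurent polynomials in $z$ over $\Q(w)$. By
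Proposition~\ref{prop:injective}, each $L_k$ has a maximal minor that is
nonzero at $z=1$. For $k\leq n$ these minors have finitely many zeros, all
algebraic, and Lemma~\ref{lem:count} applies at every other $z$.
\end{proof}

Our argument does not decide the remaining algebraic parameters.

\begin{thebibliography}{CBEG07}
\bibitem[Ba00]{Ba00}
T.~Banica, \emph{Compact Kac algebras and commuting squares},
J. Funct. Anal. \textbf{176} (2000), 80--99.

\bibitem[BB10]{BB10}
T.~Banica and J.~Bichon, \emph{Hopf images and inner faithful
representations}, Glasg. Math. J. \textbf{52} (2010), 677--703.

\bibitem[BaN07]{BaN07}
T.~Banica and R.~Nicoara, \emph{Quantum groups and Hadamard matrices},
Panamer. Math. J. \textbf{17} (2007), 1--24.

\bibitem[Be78]{Be78}
G.~M.~Bergman, \emph{The diamond lemma for ring theory},
Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[BN26a]{BN26a}
D.~Bisch and R.~Nicoara, \emph{Invariants of subfactors associated to
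Petrescu's Hadamard matrices of order 7}, arXiv:2611.25638 (2026).

\bibitem[BN26b]{BN26b}
D.~Bisch and R.~Nicoara, \emph{Subfactor symmetries of real Hadamard
matrices}, arXiv:2611.25616 (2026).

\bibitem[CBEG07]{CBEG07}
W.~Crawley-Boevey, P.~Etingof and V.~Ginzburg, \emph{Noncommutative geometry
and quiver algebras}, Adv. Math. \textbf{209} (2007), 274--336.

\bibitem[EE07]{EE07}
P.~Etingof and C.-H.~Eu, \emph{Koszulity and the Hilbert series of
preprojective algebras}, Math. Res. Lett. \textbf{14} (2007), 589--596.

\bibitem[GHJ89]{GHJ89}
F.~M.~Goodman, P.~de la Harpe and V.~F.~R.~Jones, \emph{Coxeter graphs and
towers of algebras}, MSRI Publications 14, Springer, 1989.

\bibitem[J83]{J83}
V.~F.~R.~Jones, \emph{Index for subfactors},
Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[J01]{J01}
V.~F.~R.~Jones, \emph{The annular structure of subfactors}, in Essays on
geometry and related topics, Monogr. Enseign. Math. \textbf{38} (2001),
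401--463.

\bibitem[J21]{J21}
V.~F.~R.~Jones, \emph{Planar algebras, I},
New Zealand J. Math. \textbf{52} (2021), 1--107.

\bibitem[JS97]{JS97}
V.~F.~R.~Jones and V.~S.~Sunder, \emph{Introduction to subfactors},
London Math. Soc. Lecture Note Ser. 234, Cambridge University Press, 1997.

\bibitem[MOV06]{MOV06}
A.~Malkin, V.~Ostrik and M.~Vybornov, \emph{Quiver varieties and Lusztig's
algebra}, Adv. Math. \textbf{203} (2006), 514--536.

\bibitem[N10]{N10}
R.~Nicoara, \emph{Subfactors and Hadamard matrices},
J. Operator Theory \textbf{64} (2010), 453--468. Preprint version with
W.~Camp, arXiv:0704.1128.

\bibitem[Pet97]{Pet97}
M.~Petrescu, \emph{Existence of continuous families of complex Hadamard
matrices of certain prime dimensions and related results}, Ph.D. thesis,
UCLA, 1997.

\bibitem[P83]{P83}
S.~Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann
algebras}, J. Operator Theory \textbf{9} (1983), 253--268.

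\bibitem[Sch16]{Sch16}
T.~Schedler, \emph{Zeroth Hochschild homology of preprojective algebras over
the integers}, Adv. Math. \textbf{299} (2016), 451--542.

\bibitem[TZ06]{TZ06}
W.~Tadej and K.~\.Zyczkowski, \emph{A concise guide to complex Hadamard
matrices}, Open Syst. Inf. Dyn. \textbf{13} (2006), 133--177.
\end{thebibliography}

\end{document}
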